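\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\epsilon}
\def\reals{{\mathbb R}}
\def\X{{\cal X}}
\def\I{{\cal I}}

\title{An Optimal Equitable Regularity Lemma\\ for Semi-Algebraic Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph defined by polynomial inequalities has a small vertex partition in which almost every tuple of parts is complete or empty. We determine, up to a constant factor, how many parts are needed if they must have equal sizes.

Every finite set $P\subset\reals^d$ has an {\it equitable} partition into $O_{d,k}((D/\eps)^d)$ parts so that, in every $k$-uniform semi-algebraic hypergraph of total degree at most $D$ on $P$, all but an $\eps$-fraction of the $k$-tuples of parts are homogeneous. This is optimal in both $\eps$ and $D$. The previous bounds were $O_{d,k,D,\delta}(1/\eps^{d+1+\delta})$, due to Rubin, and $O_{d,k}(D^d/\eps^{d+1})$, due to Tidor and Yu.

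In fact, $P$ has a {\it single linear order} which yields such partitions for all $k$, $D$ and $\eps$: it suffices to cut it into intervals of equal length.

For fixed $d,k,D$ and $\delta>0$, a regular equitable partition of $n$ points into $O(1/\eps^d)$ parts can be found in expected time $O(n/\eps^{\delta})$, and one into $O(1/\eps^{d+\delta})$ parts in expected time $O(n\log(1/\eps))$.
\end{abstract}

\section{Introduction}

\subsection{Semi-algebraic hypergraphs}

A {\it $k$-wise semi-algebraic relation in $\reals^d$} is a function $\psi:\reals^{d\times k}\to\{0,1\}$ given by a Boolean combination of conditions $f_1\le 0,\ldots,f_s\le 0$. Here the $f_i$ are non-constant real polynomials in the $dk$ coordinates of $k$ points. Following Tidor and Yu \cite{TY}, we measure such a description by its {\it total degree} $\sum_i\deg f_i$. For an integer $D\ge1$, let $\Psi_{d,k,D}$ be the class of the relations that have a description of total degree at most $D$. Relations of description complexity $(\Delta,s)$ in the sense of \cite{Rubin} belong to $\Psi_{d,k,s\Delta}$, and allowing equalities at most doubles $D$.

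Restricting $\psi$ to a product $P_1\times\cdots\times P_k$ of finite point sets gives a $k$-partite $k$-uniform hypergraph. A symmetric $\psi$ also defines a $k$-uniform hypergraph on a single set $P$. Incidence graphs, intersection graphs of simple shapes, and order types all arise in this way.

A product $U_1\times\cdots\times U_k$ of point sets is called a {\it box}. It is {\it $\psi$-homogeneous} if $\psi$ is constant on it. A partition of $P$ is {\it equitable} if no two of its parts differ in size by more than one. A {\it $k$-family} of the partition is a sequence of $k$ distinct parts, which we identify with their product. As in \cite{Rubin}, an equitable partition is {\it $(\eps,\Psi_{d,k,D})$-regular} if, for each $\psi\in\Psi_{d,k,D}$, at most an $\eps$-fraction of its $k$-families fail to be $\psi$-homogeneous. Thus one partition has to serve all the relations in the class.

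\subsection{Regularity theorems for semi-algebraic hypergraphs}

Szemer\'edi's regularity lemma \cite{Sz} provides an equitable partition in which most pairs of parts are quasi-random, at the price of a tower-type number of parts. Semi-algebraic hypergraphs behave much better. Extending the work of Alon {\it et al.} \cite{Alon} on graphs, Fox, Gromov, Lafforgue, Naor and Pach \cite{Overlap} showed that most tuples of parts can be made homogeneous. Fox, Pach and Suk \cite{FPS} achieved this with $1/\eps^{c}$ parts, where $c$ depends on $d$, $k$ and $D$. An explicit exponent was obtained by Rubin.

\begin{theorem}[Rubin \cite{Rubin}]\label{Thm:Rubin}
Fix $d,k,D$ and $\delta>0$. Every $n$-point set in $\reals^d$ has an $(\eps,\Psi_{d,k,D})$-regular partition into $O(1/\eps^{d+1+\delta})$ parts, which can be computed in expected time $O(n\log(1/\eps))$.
\end{theorem}

Independently, Tidor and Yu \cite{TY} developed a multilevel polynomial partition, and used it to settle the variant in which the parts may have different sizes and each box is weighted by its cardinality. They proved that $O_{d,k}((D/\eps)^d)$ parts are then sufficient, and gave hypergraphs for which this many are necessary. For equitable partitions they obtained the bound $O_{d,k}(D^d/\eps^{d+1})$, and $O_k(D/\eps)$ if $d=1$. To our knowledge, these are the best previous bounds. They come without a near-linear construction algorithm.

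For $d\ge2$ this leaves a gap of $1/\eps$, which has the same source in both papers. To make a partition equitable, they chop its parts into small pieces of a common size and pool the remainders. Nothing is known about the pooled pieces, so these may hold only $O(\eps n)$ points. The pieces must therefore be $1/\eps$ times smaller than an average part.

\subsection{Main results}

\noindent{\bf Optimal equitable regularity.} We show that equitability costs only a constant factor.

\begin{theorem}\label{Thm:Main}
For all $d,k\ge1$ there is a constant $c=c(d,k)$ with the following property. Let $P$ be a set of $n$ points in $\reals^d$, let $D\ge1$, and let $0<\eps\le1$. Then for every integer $K$ with
$$c\,(D/\eps)^d\le K\le n,$$
the set $P$ has an $(\eps,\Psi_{d,k,D})$-regular partition into exactly $K$ parts.
\end{theorem}

If $n<c(D/\eps)^d$, the partition into singletons is regular. So $O_{d,k}((D/\eps)^d)$ parts always suffice. This matches the lower bound of \cite{TY}; see also Section \ref{Sec:Discuss}.

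\medskip
\noindent{\bf One order for all the parameters.} Theorem \ref{Thm:Main} follows from a stronger statement, in which a single structure is chosen before $k$, $D$ and $\eps$ are known.

\begin{theorem}\label{Thm:Order}
Every finite set $P\subset\reals^d$ can be given a linear order so that the following holds for all $k,D\ge1$.

Let $P_1,\ldots,P_k\subset\reals^d$ be finite sets, not necessarily distinct, and let $1\le K\le\min_i|P_i|$. For each $i$, let $\I_i$ be an equitable partition of $P_i$ into $K$ intervals of its order. Then for every $\psi\in\Psi_{d,k,D}$, all but
$$O_{d,k}\left(DK^{k-1/d}\right)$$
of the $K^k$ boxes $I_1\times\cdots\times I_k$, with $I_i\in\I_i$, are $\psi$-homogeneous.
\end{theorem}

In particular, repeated halving gives a nested sequence of equitable partitions that meets the optimal bound at every level. The theorem also covers the $k$-partite setting of \cite{TY} with sets of arbitrary sizes: a set with fewer than $K$ points is split into singletons, which are substituted into $\psi$ one at a time.

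\medskip
\noindent{\bf Algorithmic aspects.} We work in the real RAM model, and make no general position assumption.

\begin{theorem}\label{Thm:Construct}
Fix $d,k,D\ge1$ and $\delta>0$. Given $n$ points in $\reals^d$ and $0<\eps\le1/2$, one can compute an $(\eps,\Psi_{d,k,D})$-regular partition
\begin{enumerate}
\item[(i)] into $O(1/\eps^{d})$ parts, in expected time $O(n/\eps^{\delta})$; or
\item[(ii)] into $O(1/\eps^{d+\delta})$ parts, in expected time $O(n\log(1/\eps))$.
\end{enumerate}
In either case, given a constant-size description of any $\psi\in\Psi_{d,k,D}$, one can afterwards list in $O(1/\eps^{dk-1+\delta})$ time at most an $\eps$-fraction of the $k$-families, so that every unlisted $k$-family is $\psi$-homogeneous.
\end{theorem}

Part (ii) saves a factor of $1/\eps$ over Theorem \ref{Thm:Rubin} within the same running time. Part (i) attains the optimal size in time $O(n^{1+\delta})$ for every $\eps$, since singletons can be used when $\eps<1/n$. We do not know whether the size in (i) and the time in (ii) can be achieved together.

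\subsection{Proof overview}

\noindent{\bf Nested partitions.} We begin with the polynomial partition of Guth and Katz \cite{GK}, and count the non-homogeneous boxes by passing to the product partition of $\reals^{dk}$. This lifting is due to Bukh and Vasileuski \cite{BV}, and it underlies both \cite{Rubin} and \cite{TY}. Rubin observed that one polynomial is enough for {\it sharp} relations, which are those unaffected by a small perturbation of $P$. We use the fact that, on a finite set, the condition $f\le0$ is equivalent to the sharp condition $f<\eta$ for a small $\eta>0$. Hence no multilevel partition is needed.

\medskip
\noindent{\bf Ordering the parts.} Instead of discarding remainders, we arrange the parts in a sequence so that every hypersurface separates few consecutive parts. An interval that overlaps several parts then behaves, on average, as well as a single part. Such sequences resemble the spanning paths of low crossing number of Chazelle and Welzl \cite{CW}.

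The main difficulty is to serve all scales with one order. The sub-parts of a part must stay together, and a part may have many sub-parts. If each part is treated separately, the crossing bounds for the resulting paths can add up to too much. Our key lemma (Lemma \ref{Lem:Key}) chooses all these paths jointly. It uses the connectivity of the cells to route the paths through a common net of auxiliary points. The size of this net is controlled by a packing bound in the spirit of Haussler \cite{Haussler}. We prove that bound by pairing points within the cells of a polynomial partition, adapting an idea of Kaplan, Matou\v{s}ek and Sharir \cite{KMS}. Exponential weights, as in \cite{CW}, together with matroid exchanges then turn an average bound into a worst-case one.

Section \ref{Sec:Prelim} collects the tools. Theorems \ref{Thm:Main} and \ref{Thm:Order} are proved in Section \ref{Sec:Main}, and Theorem \ref{Thm:Construct} in Section \ref{Sec:Alg}. Section \ref{Sec:Discuss} treats optimality and a consequence for partition trees.

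\section{Preliminaries}\label{Sec:Prelim}

\subsection{Polynomial partitions}

For a non-zero polynomial $F$ on $\reals^m$, let $Z(F)$ be its zero set. The {\it cells} of $F$ are the connected components of $\reals^m\setminus Z(F)$. They are open sets.

\begin{theorem}[Guth and Katz \cite{GK}]\label{Thm:GK}
Let $P$ be a set of $n$ points in $\reals^d$, and let $1\le r\le n$. There is a non-zero polynomial of degree $O_d(r^{1/d})$ each of whose cells contains at most $n/r$ points of $P$.
\end{theorem}

Such a polynomial is called {\it $r$-partitioning}. Agarwal, Matou\v{s}ek and Sharir \cite{AMS} compute one in expected time $O(nr+r^3)$.

\begin{theorem}[Warren \cite{Warren}; Barone and Basu \cite{BB}]\label{Thm:Cells}
Let $A,D\ge1$, and let $F$ and $h$ be non-zero polynomials on $\reals^m$ of degrees at most $A$ and $D$, respectively. Then $F$ has $O_m(A^m)$ cells, and $Z(h)$ meets $O_m(DA^{m-1})$ of them.
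\end{theorem}

For $D\le A$ the second bound is stated in this form in \cite[Lemma 4.3]{AMS}. For $D>A$ it follows from the first.

\subsection{An explicit perturbation}

\begin{lemma}\label{Lem:Perturb}
Let $p_1,\ldots,p_n\in\reals^d$ be distinct points, let $M\ge2$ be an integer, and put
$$p_i(\zeta)=p_i+\zeta\cdot\left(i,\,i^M,\ldots,i^{M^{d-1}}\right).$$
For all sufficiently small $\zeta>0$ and every $L$, no non-zero polynomial of degree less than $M$ with at most $L$ terms vanishes at $L$ of the points $p_i(\zeta)$. In particular, a non-zero polynomial of degree at most $A$, with $1\le A<M$, vanishes at $O_d(A^d)$ of them.
\end{lemma}

\begin{proof}
Choose $L$ indices $i$ and $L$ distinct monomials $x^\alpha$ of degree less than $M$. There are finitely many such choices. The determinant $\det(p_i(\zeta)^\alpha)_{i,\alpha}$ is a polynomial in $\zeta$. Its coefficient at $\zeta^{\sum_\alpha|\alpha|}$ is $\det(i^{e(\alpha)})_{i,\alpha}$, where the exponents $e(\alpha)=\sum_l\alpha_lM^{l-1}$ are distinct. By Descartes' rule of signs, a non-zero univariate polynomial with at most $L$ terms has fewer than $L$ positive roots. Hence this coefficient is not zero, and the determinant does not vanish for small $\zeta>0$.
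\end{proof}

\subsection{Cuts and spanning forests}

\noindent{\bf Definition.} A {\it cut of degree at most $D$} of a finite set $Q\subset\reals^d$ is a subset $X=\{q\in Q\mid h(q)\le0\}$, where $h$ is a polynomial of degree at most $D$. We write $\deg X$ for the least {\it positive} integer $D$ with this property. The cut $X$ {\it crosses} a set $U\subseteq Q$ if $U$ has a point in $X$ and a point outside $X$. Edges of graphs on $Q$ are viewed as two-element sets.

\medskip
The polynomials of degree at most $D$ form a vector space of dimension $\binom{D+d}{d}\le(2D)^d$, and this dimension bounds the VC-dimension of the cuts. By the Sauer--Shelah lemma (see \cite[Chapter 10]{Lectures}), if $m\ge\max\{|Q|,(2D)^d\}$, then $Q$ has at most
\begin{equation}\label{Eq:Sauer}
\left(em/(2D)^d\right)^{(2D)^d}
\end{equation}
cuts of degree at most $D$. For fixed $d$ and $D$ they can be listed in time $|Q|^{O(1)}$, by constructing an arrangement of $|Q|$ hyperplanes in the space of coefficients.

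We also use two standard facts about trees.
\begin{enumerate}
\item[(T1)] List any subset of the vertices of a tree in depth-first order. In every pseudo-metric on the vertices, the resulting path is at most twice as long as the tree.
\item[(T2)] (Brualdi \cite{Brualdi}.) If $T$ and $T^*$ are bases of a matroid, there is a bijection $\pi:T\to T^*$ so that $T-e+\pi(e)$ is a base for every $e\in T$. We apply this to the maximal forests of a graph.
\end{enumerate}

\section{Proof of Theorems \ref{Thm:Main} and \ref{Thm:Order}}\label{Sec:Main}

In this section all implicit constants depend only on $d$, and also on $k$ in the statements that involve $k$.

\subsection{The partitions $\Pi^j$}

Let $\gamma=\gamma(d)$ be a positive integer that is large enough for Lemma \ref{Lem:Nested} below.

\medskip
\noindent{\bf Definition.} Let $P$ be a set of $n$ points in $\reals^d$, and let $A\ge1$ be an integer. A partition $\Pi$ of $P$ into non-empty parts is an {\it $A$-partition} if it has the following properties.
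\begin{enumerate}
\item[(P1)] There are at most $\gamma A^d$ parts, each with at most $\max\{1,n/A^d\}$ points.
\item[(P2)] For every $\vartheta>0$, one can move each $p\in P$ to a point $\tilde p$ with $\|\tilde p-p\|\le\vartheta$, and choose a non-zero polynomial $F$ of degree at most $\gamma A$, so that each part $U$ with $|U|\ge2$ is moved into a single cell $\omega_U$ of $F$, and these cells are distinct.
\end{enumerate}

\begin{lemma}\label{Lem:Nested}
For every $J\ge0$ there are partitions $\Pi^0=\{P\},\Pi^1,\ldots,\Pi^J$ of $P$, each refining the previous one, so that $\Pi^j$ is a $2^j$-partition. If $d=1$, every part consists of consecutive points of $P$ along the line.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem:Perturb} to $P$, with $M$ a large constant multiple of $2^J$, and let $P(\zeta)$ be the perturbed set. Fix a small $\zeta>0$. For $1\le j\le J$, let $g_j$ be a $\min\{n,2^{jd}\}$-partitioning polynomial for $P(\zeta)$. Put $F_0=1$ and $F_j=g_1\cdots g_j$. Then $\deg F_j=O(2^j)$, which is less than $M$.

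The parts of $\Pi^j$ are the singletons $\{p\}$ with $p(\zeta)\in Z(F_j)$, and the non-empty sets $\{p\mid p(\zeta)\in\omega\}$, where $\omega$ is a cell of $F_j$. Since $Z(F_j)\subseteq Z(F_{j+1})$, the partitions are nested. By Lemma \ref{Lem:Perturb} and Theorem \ref{Thm:Cells}, $\Pi^j$ has $O(2^{jd})$ parts. For $j\ge1$ each cell of $F_j$ lies in a cell of $g_j$, so (P1) holds. If $d=1$, the cells are intervals, and a small perturbation preserves the order of the points.

There are only finitely many sequences of $J+1$ partitions of $P$. Hence one of them arises for arbitrarily small values of $\zeta$, and this sequence satisfies (P2).
\end{proof}

For a polynomial $f$ on $\reals^{d\times k}$, a box is {\it $f$-homogeneous} if the truth value of $f\le0$ is constant on it.

\begin{lemma}\label{Lem:Product}
Let $\Pi_1,\ldots,\Pi_k$ be $A$-partitions of $P_1,\ldots,P_k$, and let $f$ be a polynomial of degree at most $D$ on $\reals^{d\times k}$. Then all but $O(DA^{dk-1})$ of the boxes $U_1\times\cdots\times U_k$, with $U_i\in\Pi_i$, are $f$-homogeneous. In particular, a cut of degree at most $D$ crosses $O(DA^{d-1})$ parts of an $A$-partition.
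\end{lemma}

\begin{proof}
Choose $\eta>0$ smaller than every positive value of $f$ on $P_1\times\cdots\times P_k$, and put $h=f-\eta$. On this finite set, $h$ is strictly negative where $f\le0$, and strictly positive elsewhere. Choose $\vartheta>0$ so that these signs persist when each of the $k$ points moves by at most $\vartheta$. Let $F_1,\ldots,F_k$ be the polynomials given by (P2) for this $\vartheta$.

We classify the boxes by the set $S=\{i\mid |U_i|\ge2\}$. If $S$ is empty, the box is homogeneous. Fix a non-empty $S$, and fix the singletons $U_i$ for $i\notin S$ in one of $O(A^{d(k-|S|)})$ ways. Substituting these points into $h$ gives a polynomial $h'$ of degree at most $D$ on $\reals^{d|S|}$.

The set $\prod_{i\in S}\omega_{U_i}$ is a cell of the polynomial $\prod_{i\in S}F_i(x_i)$, whose degree is $O(A)$. Distinct choices of the parts $U_i$, for $i\in S$, give distinct cells. If the box is not $f$-homogeneous, then $h'$ takes both signs on its cell. So $h'$ is not the zero polynomial, and $Z(h')$ meets the cell. By Theorem \ref{Thm:Cells}, this happens for $O(DA^{d|S|-1})$ cells. Summing over the singletons and over $S$ gives the bound. The last assertion is the case $k=1$.
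\end{proof}

\subsection{Ordering the parts}

\begin{lemma}[The key lemma]\label{Lem:Key}
Let $d\ge2$, let $\Pi$ be an $A$-partition of $P$, and let $Q\subseteq P$ satisfy $1\le|Q|\le\gamma(2A)^d$. One can choose a spanning path on each non-empty set $Q\cap U$, for $U\in\Pi$, so that every cut $X$ of $Q$ crosses a total of $O(A^{d-1}\deg X)$ edges of these paths.
\end{lemma}

We prove the lemma in Section \ref{Subsec:Key}, after deriving the theorems from it. Let $\gamma'=\gamma'(d)$ be large enough for Lemma \ref{Lem:Adapted} below.

\medskip
\noindent{\bf Definition.} A linear order on $P$ is {\it $(A,D)$-adapted} if there is an $A$-partition of $P$ into intervals of this order so that every cut of degree at most $D$ crosses at most $\gamma'DA^{d-1}$ of the sets $U\cup U^+$. Here $U$ ranges over all the parts but the last, and $U^+$ is the part that follows $U$.

\begin{lemma}\label{Lem:Adapted}
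For every finite $P\subset\reals^d$ and $J\ge0$, there is a linear order on $P$ that is $(2^j,D)$-adapted for all $0\le j\le J$ and all $D\ge1$.
\end{lemma}

\begin{proof}
Take the partitions $\Pi^0,\ldots,\Pi^J$ of Lemma \ref{Lem:Nested}. The order within each part of $\Pi^J$ will be arbitrary.

If $d=1$, list the parts of $\Pi^J$ from left to right. Along the line, membership in a cut $\{h\le0\}$ of degree at most $D$ changes at most $D$ times, since each change gives a root of $h-\eta$ for a small $\eta>0$. Each change accounts for at most two crossed sets $U\cup U^+$ of $\Pi^j$, and the claim follows.

Now let $d\ge2$. For $0\le j<J$, let $Q_j$ contain one representative point from each part of $\Pi^{j+1}$. Apply Lemma \ref{Lem:Key} to $\Pi^j$ and $Q_j$, with $A=2^j$. For every $U\in\Pi^j$, the path on $Q_j\cap U$ orders the {\it children} of $U$, that is, the parts of $\Pi^{j+1}$ contained in $U$. Combining these orders lexicographically gives an order on $P$ in which the parts of every $\Pi^j$ are intervals.

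Fix a cut $X$ of degree at most $D$. Let $s_j$ be the number of sets $U\cup U^+$ of $\Pi^j$ that it crosses, so that $s_0=0$. Consider consecutive parts $V,V^+$ of $\Pi^{j+1}$ whose union is crossed by $X$.
\begin{itemize}
\item Suppose that $V$ and $V^+$ have different parents. These parents are consecutive, their union is crossed, and they determine $V$ and $V^+$. There are at most $s_j$ such pairs.
\item Suppose that $V$ and $V^+$ have the same parent. Then $X$ crosses $V$, or $V^+$, or the path edge that joins their representatives. By Lemmas \ref{Lem:Product} and \ref{Lem:Key}, there are $O(D2^{j(d-1)})$ such pairs.
\end{itemize}
Hence $s_{j+1}\le s_j+O(D2^{j(d-1)})$. Since $d\ge2$, the increments grow geometrically, and $s_j=O(D2^{j(d-1)})$.
\end{proof}

\subsection{The analysis}

\begin{lemma}\label{Lem:Intervals}
Let $P_1,\ldots,P_k$ carry $(A,D)$-adapted orders, and let $1\le K\le\min\{A^d,|P_1|,\ldots,|P_k|\}$. Let $\I_i$ be an equitable partition of $P_i$ into $K$ intervals. For every polynomial $f$ of degree at most $D$, all but $O(DA^{dk-1})$ of the boxes $I_1\times\cdots\times I_k$, with $I_i\in\I_i$, are $f$-homogeneous.
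\end{lemma}

\begin{proof}
Let $\Pi_i$ be the $A$-partition that comes with the order of $P_i$, and fix a point $q(U)$ in each part $U$. By (P1), a part of $\Pi_i$ has at most $\lfloor|P_i|/K\rfloor$ points. Every interval of $\I_i$ has at least that many. Thus each part meets at most two intervals of $\I_i$.

We {\it mark} a box $U_1\times\cdots\times U_k$, with $U_i\in\Pi_i$, if
\begin{enumerate}
\item[(a)] it is not $f$-homogeneous, or
\item[(b)] for some $i$, the truth value of $f(q(U_1),\ldots,q(U_k))\le0$ changes when $U_i$ is replaced by $U_i^+$.
\end{enumerate}
Lemma \ref{Lem:Product} bounds the number of boxes of type (a) by $O(DA^{dk-1})$. For type (b), fix $i$, and fix the parts $U_l$ with $l\ne i$ in one of $O(A^{d(k-1)})$ ways. Substituting their points $q(U_l)$ into $f$ defines a cut of $P_i$ of degree at most $D$, which must cross $U_i\cup U_i^+$. This leaves $O(DA^{d-1})$ choices for $U_i$. Altogether $O(DA^{dk-1})$ boxes are marked, and each of them meets at most $2^k$ of the boxes $I_1\times\cdots\times I_k$.

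Suppose that $I=I_1\times\cdots\times I_k$ meets no marked box. The parts of $\Pi_i$ that meet $I_i$ are consecutive. So the boxes $U_1\times\cdots\times U_k$ that meet $I$ form a connected grid. By (a), the truth value of $f\le0$ is constant on each of them. By (b), neighbours in the grid have the same value. Therefore $I$ is $f$-homogeneous.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:Order}.} Give each set $P$ the order of Lemma \ref{Lem:Adapted}, with the least $J$ that satisfies $2^{Jd}\ge|P|$. Given $K\le\min_i|P_i|$, let $A$ be the least power of two with $A^d\ge K$. Then $A\le2K^{1/d}$, and all $k$ orders are $(A,D')$-adapted for every $D'\ge1$.

Let $\psi$ be described by $f_1,\ldots,f_s$, with $\sum_l\deg f_l\le D$. A box that is $f_l$-homogeneous for every $l$ is $\psi$-homogeneous. By Lemma \ref{Lem:Intervals}, the number of the other boxes is $O(A^{dk-1}\sum_l\deg f_l)=O(DK^{k-1/d})$. $\Box$

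\medskip
\noindent{\bf Proof of Theorem \ref{Thm:Main}.} Apply Theorem \ref{Thm:Order} with $P_1=\cdots=P_k=P$, using the same partition in each coordinate. If $c\ge2k$, then $K\ge2k$, so there are at least $(K/2)^k$ $k$-families. The fraction of them that are not $\psi$-homogeneous is $O(DK^{-1/d})$. This is at most $\eps$ when $c$ is large enough. $\Box$

\subsection{Proof of Lemma \ref{Lem:Key}}\label{Subsec:Key}

The claim is trivial for cuts with $\deg X>A$, because $|Q|=O(A^d)$. Let $\X$ be the family of the remaining cuts of $Q$. By a {\it forest} we mean a union of spanning trees, one on each non-empty set $Q\cap U$. The forests are the bases of a graphic matroid. Let $\kappa_X(T)$ be the number of edges of a forest $T$ that are crossed by $X$.

Every cut defines a $0/1$-valued pseudo-metric on $Q$. So by (T1) it suffices to find a forest $T$ with $\kappa_X(T)=O(A^{d-1}\deg X)$ for all $X\in\X$. We first achieve this on average.

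\begin{proposition}\label{Prop:Average}
There is a constant $c_1=c_1(d)$ with the following property. For any positive weights $w(X)$ on $\X$, there is a forest $T^*$ with
$$\sum_{X\in\X}w(X)\kappa_X(T^*)\le c_1A^{d-1}W,\qquad\mbox{where}\quad W=\sum_{X\in\X}w(X)\deg X.$$
\end{proposition}

\begin{proof}
{\it The pseudo-metric.} By shifting and scaling a polynomial that defines $X\in\X$, we obtain a polynomial $h_X$ of degree at most $\deg X$ with $h_X<0$ on $X$ and $h_X>1$ on $Q\setminus X$. Apply (P2) with $\vartheta$ so small that all these inequalities also hold at the moved points $\tilde q$. This gives a polynomial $F$ and cells $\omega_U$. Define
$$\varphi_X=\min\{1,\max\{0,h_X\}\},\qquad\rho(x,y)=\sum_{X\in\X}w(X)\,|\varphi_X(x)-\varphi_X(y)|.$$
Then $\rho$ is a continuous pseudo-metric on $\reals^d$. For $p,q\in Q$, the distance $\rho(\tilde p,\tilde q)$ is the total weight of the cuts that cross $\{p,q\}$. So we need a forest whose $\rho$-length, measured between the moved points, is $O(A^{d-1}W)$.

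\medskip
\noindent{\it A packing bound.} Put $\lambda=W/A$. Call a finite set $N\subset\reals^d\setminus Z(F)$ {\it sparse} if any two of its points that lie in the same cell of $F$ are at $\rho$-distance more than $\lambda$. We claim that every sparse set has size $m=O(A^d)$.

Sparseness survives small perturbations. So we may assume that $N$ satisfies the conclusion of Lemma \ref{Lem:Perturb}, with $M$ as large as we like. Let $r=\lfloor\beta m\rfloor$, where the constant $0<\beta<1$ will depend only on $d$. If $r<A^d$, then $m<A^d/\beta$ and we are done.

Otherwise, let $g$ be an $r$-partitioning polynomial for $N$. As $A\le r^{1/d}$, the product $Fg$ has degree $O(r^{1/d})$. Thus $Fg$ has $O(r)$ cells, and $Z(g)$ contains $O(r)$ points of $N$, with constants independent of $\beta$. Fix $\beta$ so that these two numbers add up to at most $m/2$. In each cell of $Fg$, split the points of $N$ into disjoint pairs, leaving at most one point over. We obtain at least $m/4$ pairs. Each cell holds at most $m/r\le2/\beta$ of them.

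Fix $X\in\X$ and $0<\tau<1$. If $\tau$ lies strictly between $\varphi_X(x)$ and $\varphi_X(y)$ for a pair $\{x,y\}$, then $h_X-\tau$ has opposite signs at $x$ and $y$. Its zero set therefore meets the cell of $Fg$ that contains the pair. By Theorem \ref{Thm:Cells}, this happens for $O(m^{1-1/d}\deg X)$ pairs. Integrating over $\tau$ gives
$$\sum_{\{x,y\}}|\varphi_X(x)-\varphi_X(y)|=O\left(m^{1-1/d}\deg X\right).$$
Multiply by $w(X)$ and sum over $X$. Since every pair lies in one cell of $F$, we get
$$\frac m4\cdot\frac WA\le\sum_{\{x,y\}}\rho(x,y)=O\left(m^{1-1/d}W\right).$$
Hence $m=O(A^d)$, as claimed.

\medskip
\noindent{\it Connecting the points.} By the claim, there is an inclusion-maximal sparse set $N$, and $|N|=O(A^d)$. Let $U\in\Pi$ satisfy $|Q\cap U|\ge2$, and put $N_U=N\cap\omega_U$. By maximality, every point of $\omega_U$ is within $\rho$-distance $\lambda$ of a point of $N_U$. So the non-empty open sets $\{x\in\omega_U\mid\rho(x,y)<2\lambda\}$, for $y\in N_U$, cover $\omega_U$. As $\omega_U$ is connected, their intersection graph is connected. It follows that $N_U$ has a spanning tree whose edges have length less than $4\lambda$.

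Attach each point $\tilde q$, for $q\in Q\cap U$, to this tree as a new leaf, by an edge of length at most $\lambda$. By (T1), these leaves have a spanning path of length at most $8\lambda(|N_U|+|Q\cap U|)$. The cells $\omega_U$ are distinct, so the sets $N_U$ are disjoint. The paths therefore form a forest $T^*$ of length at most $8\lambda(|N|+|Q|)=O(A^{d-1}W)$.
\end{proof}

\noindent{\bf From the average to the maximum.} Apply (\ref{Eq:Sauer}) with $m=\gamma(2A)^d$. For $1\le D\le A$, the logarithm of the number of cuts of degree at most $D$ is
$$O\left(D^d\log(2A/D)\right)=O\left(D^{d-1}A\right)=O\left(DA^{d-1}\right),$$
where the last step uses $d\ge2$. We can therefore fix an integer $a=O(A^{d-1})$ so that $a\ge(2c_1+2)A^{d-1}$, and so that $\X$ has at most $2^{aD}$ cuts with $\deg X=D$, for every $D\ge1$.

For a forest $T$ and a pair $e$ of points of $Q$, define
$$w_T(X)=2^{\kappa_X(T)-4a\deg X},\qquad\Phi(T)=\sum_{X\in\X}w_T(X),\qquad\ell_T(e)=\sum_{X\in\X:\ X\ {\rm crosses}\ e}w_T(X).$$
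Suppose that $e\in T$ and that $T'=T-e+e'$ is a forest. The weight of a cut is doubled if it crosses only $e'$, halved if it crosses only $e$, and unchanged otherwise. Hence
$$\Phi(T')-\Phi(T)\le\ell_T(e')-\ell_T(e)/2.$$

Start from any forest, and make such exchanges as long as there is one with $\ell_T(e)/2-\ell_T(e')>\Phi(T)/|Q|$. Each exchange multiplies $\Phi$ by at most $1-1/|Q|$. Since $0\le\kappa_X\le|Q|$, any two values of $\Phi$ are within a factor $2^{|Q|}$ of each other. So the process stops after at most $|Q|^2$ exchanges.

Let $T$ be the final forest, and write $w=w_T$ and $\ell=\ell_T$. Take $W$ and $T^*$ from Proposition \ref{Prop:Average}, and the bijection $\pi:T\to T^*$ from (T2). By the stopping rule, $\ell(e)\le2\ell(\pi(e))+2\Phi(T)/|Q|$ for each $e\in T$. Summing over $e$, and using $\Phi(T)\le W$, gives
$$\sum_Xw(X)\kappa_X(T)\le2\sum_Xw(X)\kappa_X(T^*)+2\Phi(T)\le aW.$$
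Equivalently,
\begin{equation}\label{Eq:Balance}
\sum_{X\in\X}w(X)\left(\kappa_X(T)-a\deg X\right)\le0.
\end{equation}
A negative term with $\deg X=D$ has $w(X)\le2^{-3aD}$, so its absolute value is at most $aD\,2^{-3aD}$. The absolute values of all the negative terms add up to at most
$$\sum_{D\ge1}2^{aD}\cdot aD\,2^{-3aD}\le\sum_{D\ge1}2^{-aD}\le1.$$
A cut with $\kappa_X(T)>4a\deg X$ would contribute more than $3a>1$, contrary to (\ref{Eq:Balance}). Thus $\kappa_X(T)\le4a\deg X$ for all $X\in\X$, which proves Lemma \ref{Lem:Key}. $\Box$

\medskip
\noindent{\bf Remark.} The proof is unchanged if $\X$ is restricted to the cuts of degree at most a fixed constant $D$. The paths for these cuts can then be computed in time $|Q|^{O(1)}$. Indeed, the exchange process needs only the list of the cuts and the sets $Q\cap U$, while $\rho$, $N$ and $T^*$ appear only in its analysis.

\section{Algorithmic aspects}\label{Sec:Alg}

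In this section $d$, $k$ and $D$ are fixed, and implicit constants may depend on them.

\subsection{A single round}

\begin{lemma}\label{Lem:Round}
There are constants $c_2$ and $C\ge2$ with the following property. Given a set of $m$ points in $\reals^d$ and an integer $2\le b\le m$, one can split the set equitably into $b$ parts, in expected time $O(mb^{c_2})$, so that the following holds.

Take any $k$ sets, not necessarily distinct, that were split in this way with the same $b$. Given $\psi\in\Psi_{d,k,D}$, one can list in time $O(b^{c_2})$ at most $Cb^{k-1/d}$ of the $b^k$ resulting boxes, including all those that are not $\psi$-homogeneous.
\end{lemma}

\begin{proof}
Let $A=2^J$ be the least power of two with $A^d\ge b$. We carry out the construction of Lemma \ref{Lem:Nested} with $\zeta$ as a positive infinitesimal. Note that $M=O(b)$.

\medskip
\noindent{\it The polynomials.} The algorithm of \cite[Section 3]{AMS} for an $r$-partitioning polynomial uses the coordinates in only two ways. It solves linear systems of order $O(r)$ to find a polynomial with prescribed monomials through sampled input points, and it tests the signs of such polynomials at input points. Its output is a product of $O(\log r)$ of these polynomials.

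We run it on the points $p_i(\zeta)$, with $r=O(b)$. The systems have full rank by Lemma \ref{Lem:Perturb}. By Cramer's rule, their solutions can be taken to be polynomials in $\zeta$ of degree $b^{O(1)}$, and can be computed in time $b^{O(1)}$. For small $\zeta>0$, the sign of a non-zero polynomial in $\zeta$ is that of its lowest non-zero coefficient. Only finitely many sign tests are possible, so this symbolic run is a valid run for all sufficiently small real $\zeta>0$. In expected time $mb^{O(1)}$ we obtain polynomials $F_j(\zeta,x)$ of total degree $b^{O(1)}$, and of degree $O(2^j)$ in $x$.

\medskip
\noindent{\it The cells.} With a bounded number of variables, both cylindrical algebraic decomposition and the decision problem for first-order sentences over $\reals$ take time polynomial in the size of the input and the degrees \cite[Chapters 11 and 14]{BPR}. A semi-algebraic condition on $\zeta$ is either true for all small $\zeta>0$ or false for all of them, and a first-order sentence tells which.

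Compute a cylindrical decomposition of $\reals^{d+1}$ on whose pieces $F_j$ has constant sign, with $\zeta$ as the first coordinate. It has $b^{O(1)}$ pieces, with descriptions of size $b^{O(1)}$. The fibre of a piece over any $\zeta$ is connected or empty. Keep the pieces on which $F_j\ne0$ and whose fibres are non-empty for small $\zeta>0$. Join two of them if, for small $\zeta>0$, the fibre of one meets the closure of the fibre of the other. The components of this graph describe the cells of $F_j(\zeta,\cdot)$ for all small $\zeta>0$. Testing each $p_i(\zeta)$ against the pieces gives $\Pi^j$ in time $mb^{O(1)}$.

\medskip
\noindent{\it The split.} The sets $Q_j$ in the proof of Lemma \ref{Lem:Adapted} have $O(b)$ points. By the remark that ends Section \ref{Subsec:Key}, in further time $O(m)+b^{O(1)}$ we obtain an order that is $(A,D)$-adapted, with the partition $\Pi^J$. Cut it equitably into $b$ intervals. For each part $U\in\Pi^J$, store a point $q(U)$, the one or two intervals that $U$ meets, and the description of its cell $\omega_U(\zeta)$. For a singleton $U$, put $\omega_U(\zeta)=U$.

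\medskip
\noindent{\it The list.} Let $f$ be one of the at most $D$ polynomials that describe $\psi$. Call a box $U_1\times\cdots\times U_k$ of the stored partitions {\it suspect} if, for every sufficiently small $\eta>0$, and then for every sufficiently small $\zeta>0$, the polynomial $f-\eta$ takes both signs on $\prod_i\omega_{U_i}(\zeta)$. This is a first-order sentence in $O(1)$ variables, so it can be decided in time $b^{O(1)}$.

The proof of Lemma \ref{Lem:Product} shows that every box that is not $f$-homogeneous is suspect. One pair $\eta,\zeta$ works for all the suspect boxes, so the same proof bounds their number by $O(A^{dk-1})$. Now mark the boxes as in Lemma \ref{Lem:Intervals}, with the suspect boxes in place of type (a). Type (b) is tested by evaluating $f$. List the boxes of intervals that meet a marked box, for some $f$. The list has $O(A^{dk-1})=O(b^{k-1/d})$ members, and every unlisted box is $\psi$-homogeneous.
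\end{proof}

\subsection{Proof of Theorem \ref{Thm:Construct}}

We iterate Lemma \ref{Lem:Round}. As in the constructions of partition trees in \cite{Mat,AMS}, a bounded number of rounds with a large fan-out loses only a constant factor.

Let $b\ge2$ and $t\ge1$ be integers so that $K=b^t$ satisfies
\begin{equation}\label{Eq:Param}
2^kC^tK^{-1/d}\le\eps.
\end{equation}
In particular, $K\ge2^k\ge2k$. If $n\le K$, output the singletons, and answer every query with the empty list. Otherwise, start from the whole set and perform $t$ rounds, each of which splits every current part into $b$ parts by Lemma \ref{Lem:Round}. By induction, the parts after $i$ rounds have sizes $\lfloor n/b^i\rfloor$ or $\lceil n/b^i\rceil$. So all the splits are possible, and the final partition is equitable. The expected time is $O(tnb^{c_2})$.

Given $\psi$, begin with the list that consists of the single box of round $0$. In each round, replace every listed box by the sub-boxes that Lemma \ref{Lem:Round} lists for it. Sub-boxes of a homogeneous box are homogeneous, so the final list contains every box that is not $\psi$-homogeneous. By (\ref{Eq:Param}), its length is at most
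$$\left(Cb^{k-1/d}\right)^t=C^tK^{k-1/d}\le\eps(K/2)^k.$$
Delete the boxes that repeat a part. There are at least $(K/2)^k$ $k$-families, so at most an $\eps$-fraction of them remain listed, and the partition is $(\eps,\Psi_{d,k,D})$-regular. The bounds on the lengths of the lists grow geometrically, so the query takes time $O(\eps K^kb^{c_2})$.

For (i), let $t=\lceil c_2d/\delta\rceil$ and $b=\lceil(2^kC^t/\eps)^{d/t}\rceil$. Then (\ref{Eq:Param}) holds, $K=O(1/\eps^d)$, and $b^{c_2}=O(1/\eps^\delta)$.

For (ii), put $\delta'=\delta/k$. Let $b$ be a constant with $b^{1/d-1/(d+\delta')}\ge C$, and let $t$ be the least integer with $b^t\ge(2^k/\eps)^{d+\delta'}$. Then $C^tK^{-1/d}\le K^{-1/(d+\delta')}$, which gives (\ref{Eq:Param}). Moreover, $K=O(1/\eps^{d+\delta'})$ and $t=O(\log(1/\eps))$.

In both cases the construction time is as stated, and the query time is $O(1/\eps^{dk-1+\delta})$. $\Box$

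\section{Discussion}\label{Sec:Discuss}

\noindent{\bf Optimality.} The lower bound of Tidor and Yu \cite{TY} allows the partition to depend on the hypergraph. For partitions that serve all of $\Psi_{d,k,D}$, there is a short direct argument.

Split $\{1,\ldots,m\}^d$ equitably into $K$ parts, with $k\le K\le m^d/2$. Each part has at least $\max\{2,m^d/(2K)\}$ points, so two of its points differ by at least $m/(4K^{1/d})$ in some coordinate. A random hyperplane $x_l=i+1/2$, with $1\le l\le d$ and $1\le i<m$, separates them with probability at least $p=1/(4dK^{1/d})$. Draw $D$ such hyperplanes independently, and keep each with probability $1/2$. Let $\psi$ be the parity of the number of kept hyperplanes that have the first argument of $\psi$ on their negative side. Each $k$-family fails to be $\psi$-homogeneous with probability at least $(1-(1-p)^D)/2=\Omega_d(\min\{1,DK^{-1/d}\})$. For small $\eps$ and large $m$, regularity therefore forces $K=\Omega_d((D/\eps)^d)$.

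\medskip
\noindent{\bf Partition trees.} Let $d\ge2$, and build a binary tree by repeatedly halving the order of Theorem \ref{Thm:Order}. By the case $k=1$, a semi-algebraic set of total degree $D$ crosses $O_d(D2^{i(1-1/d)})$ nodes at every depth $i$. Its intersection with $P$ is therefore a disjoint union of $O_d(Dn^{1-1/d})$ nodes. This is a combinatorial counterpart, for semi-algebraic ranges, of Chan's optimal partition tree for simplices \cite{Chan}. It does not give the corresponding query time, because we have no constant-time test of whether a range crosses a node.

\medskip
\noindent{\bf The running time.} The algorithm of Section \ref{Sec:Alg} loses a constant factor in each round, and spends time $b^{O(1)}$ to locate each point in a polynomial partition. This trade-off accounts for the two cases of Theorem \ref{Thm:Construct}. It remains open whether $O(1/\eps^d)$ parts can be obtained in time $O(n\log(1/\eps))$ in every dimension. The constants in Theorem \ref{Thm:Construct} also do not retain the optimal dependence on $D$ of Theorem \ref{Thm:Main}.

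\end{document}
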